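\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dg}{\mathfrak D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\ii}{{\rm i}}
\newcommand{\z}{\zeta}
\renewcommand{\o}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A real-variable criterion for higher operator derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

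\begin{abstract}
We describe the functions $f$ for which $t\mapsto f(A+tK)$ has $m\ge2$ derivatives in the operator norm for all bounded self-adjoint $A$ and $K$. The description comes from a two-sided estimate of the Schur multiplier norm of the $m$th divided difference in terms of polynomial approximation of $f$ on annuli, the error being measured in the norm of order $m-2$. For $m=2$ this is uniform approximation. For every even $m$ the resulting criterion involves no operators, and for odd $m$ it involves only the operator Lipschitz seminorm.
\end{abstract}
\maketitle

\section{\bf Introduction}

Let $A$ and $K$ be bounded self-adjoint operators. This paper is about the smoothness that a function $f$ on $\R$ must have in order that $t\mapsto f(A+tK)$ be $m$ times differentiable in the operator norm.

The first derivative was computed by Daletskii and Krein \cite{DK}, and Birman and Solomyak \cite{BS} treated it by means of double operator integrals. Farforovskaya's example \cite{F} shows that $f\in C^1$ is not enough. Peller \cite{Pe1,Pe2} found necessary conditions and proved that $f\in B^1_{\infty1}$ is sufficient; see also \cite{ABF,KS} and the survey \cite{AP}.

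Higher derivatives were considered by Sten'kin \cite{S}. Peller \cite{Pe3} defined multiple operator integrals through integral projective tensor products (see also \cite{ACDS}) and proved that
\begin{equation}\label{der}
\frac{d^m}{dt^m}f(A+tK)\Big|_{t=0}=m!\int\!\cdots\!\int(\dg^mf)(x_0,\dots,x_m)\,dE_A(x_0)K\cdots K\,dE_A(x_m)
\end{equation}
for $f\in B^m_{\infty1}\cap B^1_{\infty1}$. Here $\dg^mf$ is the divided difference of order $m$. In the Schatten classes $\boldsymbol S_p$, $1<p<\infty$, the problem was settled by Le Merdy and Skripka \cite{LS}. In the operator norm the later results, such as \cite{N1,N2}, are sufficient conditions, which ask for a tensor decomposition of $\dg^mf$ or for a little more than $m$ continuous derivatives. We obtain a condition that is necessary and sufficient.

Let $X$ be a finite set and $\Phi$ a function on $X^{k+1}$. We denote by $\|\Phi\|_\fM$ the supremum of the norms of the operators
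\begin{equation}\label{moi}
\sum\Phi(x_0,\dots,x_k)P_{x_0}T_1P_{x_1}\cdots T_kP_{x_k}
\end{equation}
over all orthogonal resolutions of the identity $\{P_x\}_{x\in X}$ and all contractions $T_i$ on finite-dimensional spaces. For $g\in C^k(\R)$ put
$$\|g\|_k=\sup_{X\subset\R}\big\|\dg^kg|X^{k+1}\big\|_\fM .$$
Thus $\|g\|_0=\sup|g|$, and $\|g\|_1$ is the operator Lipschitz seminorm. Up to a factor depending on $m$, $\|f\|_m$ is the best constant $C$ for which the derivative (\ref{der}) has norm at most $C\|K\|^m$ for all Hermitian matrices (see \S6).

An {\it annulus} $Q=(c,r,R)$, $0<r\le R$, is the set $\{y\in\R:r\le|y-c|\le R\}$. We write $\lambda Q=(c,r/\lambda,\lambda R)$ and $Q^*=400Q$. Fix a smooth function $\theta$ that equals 1 on $[-1,1]$ and vanishes off $(-2,2)$, and put
$$\chi_Q(y)=\theta\Big(\frac{y-c}{100R}\Big)-\theta\Big(\frac{200(y-c)}r\Big).$$
This function equals 1 on $100Q$ and is supported in $200Q$. Let
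$$E_s(f,Q)=\min_{\deg q\le m+4}\big\|\chi_Q\cdot(f-q)\cdot(y-c)^{-s}\big\|_{m-2},$$
where $q$ is a polynomial. Each point $\o=c_\o+\ii t_\o$ of the upper half-plane defines the {\it chordal metric}
$$d_\o(\z,\z')=\frac{t_\o|\z-\z'|}{\la\z\ra_\o\la\z'\ra_\o},\qquad\la\z\ra_\o=(t_\o^2+|\z-c_\o|^2)^{1/2},$$
on the Riemann sphere. For a metric $\rho$, we write $\rho(Z)$ for the diameter of a set $Z$.

\medskip
{\bf Definition.} $\Gamma_m(f)$ is the infimum of the numbers $C$ with the following property. Let $\mu$ be the normalized counting measure on an arbitrary finite set $X\subset\R$. Then there are finitely many points $\o_k$ and weights $\beta_k>0$ with $\sum\beta_k\le1$ such that for every annulus $Q=(c,r,R)$,
\begin{equation}\label{crit}
E_0(f,Q)\!\!\int\limits_{|u-c|\ge R}\!\!\frac{d\mu(u)}{(u-c)^2\,W(Q,u)}+E_2(f,Q)\!\!\int\limits_{|u-c|\le r}\!\!\frac{d\mu(u)}{W(Q,u)}\le C,
\end{equation}
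where
\begin{equation}\label{W}
W(Q,u)=|X|^{-1}+\rho(Q^*\cup\{u\})^2,\qquad\rho=\max_k\sqrt{\beta_k}\,d_{\o_k}.
\end{equation}

\begin{thm}\label{main}
Let $m\ge2$ and $f\in C^m(\R)$. Then
$$\|f\|_m\asymp\|f^{(m)}\|_{L^\infty}+\Gamma_m(f),$$
with constants depending only on $m$ and $\theta$.
\end{thm}

\begin{thm}\label{diff}
Let $m\ge2$ and let $f$ be continuous on $\R$. The following are equivalent:

{\rm(i)} $t\mapsto f(A+tK)$ is $m$ times norm differentiable for all bounded self-adjoint $A$ and $K$;

{\rm(ii)} $f\in C^m(\R)$, and $\Gamma_m\big(g(\cdot+h)-g\big)\to0$ as $h\to0$ for every $g=\chi f$ with $\chi\in C_c^\infty(\R)$.
\end{thm}

For $m=2$, the numbers $E_0$ and $E_2$ are errors of weighted uniform approximation by polynomials. So we obtain a description of the twice operator differentiable functions in real-variable terms alone. Iterating Theorem \ref{main} gives such a description for every even $m$. For odd $m$ the iteration ends at the operator Lipschitz seminorm; we do not eliminate this seminorm here. The theorem also shows that $\|f\|_m$ is determined by $\|f^{(m)}\|_{L^\infty}$ and the {\it sizes} of the local errors: cancellation between different annuli plays no role.

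The weights $\beta_k$ play the part of a majorizing measure. The model for this is the description of almost everywhere convergent orthogonal series by Paszkiewicz \cite{Pa} and Bednorz \cite{Be}, and \S5 is a chaining argument of Rademacher--Menshov type. We also use Vitushkin's localization operator \cite{V} and pseudoanalytic extension in the spirit of Dyn'kin \cite{Dy}.

In \S2 and \S3 we prepare analytic and geometric tools. The two inequalities of Theorem \ref{main} are proved in \S4 and \S5, and Theorem \ref{diff} is deduced in \S6. Throughout, $p=m-2$, $\hat\R=\R\cup\{\infty\}$, and M\"obius functions have real coefficients. Constants in $\ls$ depend only on $m$ and on parameters that have already been fixed.

\section{\bf Multiple Schur multipliers and localization}

We need the following theorem (\cite{ER}, \cite{JTT}): {\it $\|\Phi\|_\fM$ is the infimum of $\prod_i\max_x\|a_i(x)\|$ over all matrix factorizations $\Phi=a_0(x_0)a_1(x_1)\cdots a_k(x_k)$, in which $a_0$ is a row and $a_k$ a column.} Hence the norm is submultiplicative, and it does not increase when a variable is frozen or a dummy variable is added. It is also clear that $\|g^{(k)}\|_{L^\infty}\le k!\|g\|_k$, that $\|g\|_k\ls\|\mathcal Fg^{(k)}\|_{L^1}$, and that $\|(\cdot-\z)^{-1}\|_k\le|\im\z|^{-k-1}$.

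For measures $\mu,\nu$ on $X$, let $\|\Phi\|_{\mu,\nu}$ be the supremum of $|(T\xi,\xi')|$, where $T$ is an operator (\ref{moi}), $\|P_x\xi'\|^2\le\mu\{x\}$ and $\|P_x\xi\|^2\le\nu\{x\}$. Then
\begin{equation}\label{ab}
\|a(x_0)b(x_k)\Phi\|_{\mu,\nu}\le\|a\|_{L^2(\mu)}\|b\|_{L^2(\nu)}\|\Phi\|_\fM .
\end{equation}

Fix $\vartheta\in C^\infty(\C)$ with $\vartheta=1$ for $|\z|\le1$, $\vartheta=0$ for $|\z|\ge2$, and $|\bar\partial\vartheta|\ls|\im\z|^{m+1}$. A {\it cutoff} is a product of a bounded number of functions $\vartheta\circ\gamma$ and $1-\vartheta\circ\gamma$, where the $\gamma$ are M\"obius functions.

Every M\"obius function is an affine map followed by a rotation of the sphere. Let $\psi$ be $\vartheta\circ\gamma$ or $(\z\vartheta)\circ\gamma$. After the affine change of variable, a dyadic partition of unity gives
\begin{equation}\label{dy}
\psi(\z)=\psi(\infty)+\sum_{j\ge0}2^{-j}\psi_j(2^{-j}\z).
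\end{equation}
Here the $\psi_j$ are supported in $|\z|\le2$, have uniformly bounded derivatives of each order, and satisfy $|\bar\partial\psi_j|\ls|\im\z|^{m+1}$.

\begin{lem}\label{real}
{\rm(a)} Let $\psi$ be smooth and supported in $[-2,2]$, let $L\ge3$, and let $h\in C^k$ have a zero of order $k$ at a point $a\in[-L,L]$. Then
$$\|\psi h\|_k\le C(\psi,k,L)\sup_{X\subset[-L,L]}\|\dg^kh|X^{k+1}\|_\fM .$$

{\rm(b)} If $h$ has compact support and $\gamma$ is a M\"obius function with $|\gamma|\le1$ on $\supp h$, then $\|\gamma h\|_p\ls\|h\|_p$.
\end{lem}

\Pf For $j<k$ we have $\dg^jh(y_0,\dots,y_j)=\sum_i(y_i-a)\dg^{j+1}h(y_0,\dots,y_i,a,\dots,a)$. So all the $\dg^jh$, $j\le k$, are controlled on $[-L,L]$, and the Leibniz rule controls $\dg^j(\psi h)$ there. If some of the variables $y_i$ lie outside $[-L,L]$, then $\dg^k(\psi h)$ is the divided difference of $\psi h\prod(y-y_i)^{-1}$ in the remaining variables. Expanding each $(y-y_i)^{-1}$ in powers of $y/y_i$ gives (a).

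To get (b), apply (a) to the terms of (\ref{dy}) with $\psi=(\z\vartheta)\circ\gamma$. The function $h$ vanishes to order $p$ where $\gamma=\pm1$, and in the variable of (\ref{dy}) one of these two points is bounded. \bl

Let $\Theta\in C_c^\infty(\C)$ satisfy $\bar\partial\Theta=O(|\im\z|^{m+1})$. For a locally bounded Borel function $G$ on $\C$ put
$$\V_\Theta G(z)=\Theta(z)G(z)-\frac1\pi\int_\C\frac{G\,\bar\partial\Theta}{z-\z}\,dA(\z).$$
This is the Cauchy transform of the distribution $\Theta\,\bar\partial G$. Therefore $\V_\Theta\V_{\Theta'}=\V_{\Theta\Theta'}$. If $w$ is holomorphic near $\supp\Theta$, then $\V_\Theta w=0$ and $\V_\Theta(wG)=\V_{w\Theta}G$. Writing $G_x$ for the Taylor polynomial of degree $p$ of $G|\R$ at $x$, put
$$\|G\|_*=\big\|G|\R\big\|_p+\sup_{\z\notin\R}|\im\z|^{-p}\,|G(\z)-G_{\re\z}(\z)|.$$

\begin{lem}\label{cplx}
{\rm(a)} If $\psi$ is a cutoff, or a M\"obius function with $|\psi|\le1$ on $\supp\Theta$, then $\|\V_{\psi\Theta}G\|_*\ls\|\V_\Theta G\|_*$.

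{\rm(b)} If $\Theta$ is a compactly supported cutoff, then $\|\V_\Theta G\|_*\ls\|G\|_*$.
\end{lem}

\Pf By (\ref{dy}) and scaling, it is enough to show that $\|\V_\psi G\|_*\ls1$ when $\|G\|_*=1$ and $\psi$ is $\vartheta$ or one of the $\psi_j$. Subtracting a polynomial, we may assume that $G|\R$ has a zero of order $p$ at 0. Then $|G|\ls1$ on $\supp\psi$. Lemma \ref{real} and the relation $\psi(\z)=\psi_{\re\z}(\z)+O(|\im\z|^{p+1})$ give $\|\psi G\|_*\ls1$.

The other term of $\V_\psi G$ is an integral of the functions $(\cdot-\z)^{-1}$ against a compactly supported density that is $O(|\im\z|^{m+1})$. These functions have $\|\cdot\|_p\le|\im\z|^{-p-1}$. Their Taylor remainders of degree $p-1$ at $\re z$ are at most $|\im z|^p|\im\z|^{-p}|z-\z|^{-1}$. Both bounds are integrable against the density. \bl

\section{\bf Chordal metrics}

Chordal metrics are covariant under the M\"obius automorphisms of the half-plane. If $\o$ and $\o'$ are at bounded hyperbolic distance, then $d_\o\asymp d_{\o'}$; we then say that $\o$ is {\it near} $\o'$. The {\it centre} of three points of $\hat\R$ is the point $\o$ for which their $d_\o$-distances are equal. If $a,b$ is the closest pair of the three, the centre is near $a+\ii|a-b|$.

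Let $\E\subset\hat\R$ be a finite set containing $\infty$. A {\it skeleton} of $\E$ is a maximal subset $S$ of the set of centres of triples from $\E$ that is 1-separated in the hyperbolic metric. Put $d_S=\max_{\o\in S}d_\o$. Below, $\eta_0>0$ is a small absolute constant.

\begin{lem}\label{gate}
{\rm(a)} $|S|\ls|\E|$. Hence $\hat\R$ is a union of $O(|\E|/\eta)$ arcs of $d_S$-diameter less than $\eta$.

{\rm(b)} If $S\ne\varnothing$, then for each $y\in\hat\R$ there are $\o_1,\o_2\in S$ (the {\em gates} of $y$) and a partition $S=S^1\cup S^2$ with the following property. If $\o\in S^i$, $y'\in\hat\R$ and $d_S(y,y')\le2\eta_0$, then
$$d_\o(y',\cdot)\ls d_{\o_i}(y',\cdot),\qquad\frac{|y'-\o|}{|y-\o|}\asymp\frac{|y'-\o_i|}{|y-\o_i|}.$$

{\rm(c)} Let $S'$ be a skeleton of a set $\E'\supset\E$ that has a bounded number of points in each component of $\hat\R\setminus\E$. Then each $d_S$-ball of radius $2\eta_0$ in $\hat\R$ is a union of $C(\eta)$ sets of $d_{S'}$-diameter less than $\eta$.
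\end{lem}

\Pf (a) Let $t$ be a power of 2. Consider the points $a\in\E$ that have another point of $\E$ at a distance in $[t,2t)$. A $t$-separated set of such points has $\ls\sum_{g<2t}g/t$ elements, where $g$ runs over the lengths of the gaps of $\E$. Now sum over $t$.

(b) Move $y$ to $\infty$. It suffices to arrange that $|\o-\o_i|\ls t_{\o_i}$ for $\o\in S^i$, since then $|y'-\o|\asymp|y'-\o_i|$. Let $a$ and $b$ be the extreme finite points of $\E$. If $y\in\E$, take both gates near the centre of $a,b,\infty$. Otherwise bisect $[a,b]$. If the left half contains at least two points of $\E$, let $a'$ be the last one, and take a gate near the centre of $a,a',b$, that is, near $a+\ii(a'-a)$. Do the same for the right half. Every triple has two points in one half, and so its centre satisfies the required inequality for the corresponding gate.

(c) Move the centre of the ball to $\infty$. By the proof of (b), all but at most three points of $\E$ lie in two intervals $H_i$ with centres $c_{\o_i}$ and lengths $O(t_{\o_i})$. Let $\E''$ consist of the endpoints of the $H_i$ and the points of $\E'$ outside $H_1\cup H_2$. This set has bounded cardinality.

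If a triple from $\E'$ has two points in $3H_i$, its centre $\o$ satisfies $|\o-\o_i|\ls t_{\o_i}$, and so $d_\o\ls d_{\o_i}$ on the ball. If it has a point in $H_i$ and no other point in $3H_i$, we can move that point to an endpoint of $H_i$, and the centre moves a bounded distance. So on the ball $d_{S'}$ is dominated by $d_{\o_1}$, $d_{\o_2}$ and the metrics given by the centres of $\E''$. There is a bounded number of these. \bl

\begin{lem}\label{sand}
Let $\Lambda\ge2$, let $Z\subset\C$ be a bounded set with more than one point, and let $y\in Z\cap\R$. Suppose that $d_\o(y,\z)\le\delta_\o$ for $\z\in Z$ and $\o\in S$, where all the $\delta_\o$ are smaller than a constant depending on $\Lambda$. Then there is an annulus $P=(c,r,R)$ such that $r\le|\z-c|\le R$ on $Z$, $R\asymp\operatorname{diam}Z$, and $d_\o(y,u)\ls\delta_\o$ for $u\in\Lambda P$ and $\o\in S$. The constants depend only on $\Lambda$.
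\end{lem}

\Pf Let $\ell=\sup_Z|\z-y|$. If $|y-\o|\ge\ell$, then $\delta_\o\gs t_\o\ell/|y-\o|^2$. So $d_\o(y,u)\ls\delta_\o$ whenever $|u-y|\le|y-\o|/2$ and $|u-y|\ls\ell$. If $|y-\o|\ge20\Lambda\ell$ for all $\o\in S$, we can therefore take $P=(y+2\ell,\ell,3\ell)$.

Otherwise choose $\o_1$ with $|y-\o_1|<20\Lambda\ell$, and put $c=c_{\o_1}$, $r=\dist(c,Z)$ and $R=21\Lambda\ell$. The points $\o$ with $|y-\o|\ge4\Lambda R$ are covered by the first observation. If $|y-\o|\ls\ell$, then $\delta_\o\gs t_\o/|y-\o|=d_\o(y,\infty)$. Hence $d_\o(\z,\infty)\ls\delta_\o$ on $Z$, that is,
$$t_\o\ls\delta_\o\dist(c_\o,Z).$$
In particular $r>0$. Since $\infty\in\E$, the set $S$ has a point $\o'$ near $c+\ii(|c-c_\o|+t_{\o_1}+t_\o)$. The last inequality for $\o'$ shows that $|c-c_\o|$ is much smaller than $r/\Lambda$. So $t_\o\ls\delta_\o r$, and $d_\o(y,u)\le d_\o(y,\infty)+d_\o(u,\infty)\ls\delta_\o$ for $|u-c|\ge r/\Lambda$. \bl

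\section{\bf The necessity of the condition}

Let $\|f\|_m=1$, so that $\|f^{(m)}\|_{L^\infty}\le m!$. We prove that $\Gamma_m(f)\ls1$. Fix a set $X$ of $N$ points and its normalized counting measure $\mu$.

Factorize $\dg^mf$ on $X\cup Y$, where $Y$ is finite. Add the Gram matrices of the two extreme factors and a small multiple of the identity. By compactness, as $Y$ increases, we obtain a positive invertible operator $\alpha$ on $L^2(\mu)$ whose kernel satisfies $\alpha(u,u)\le3$ and for which
\begin{equation}\label{al}
\Big\|\iint\dg^2f(u,\cdot,v)\,\overline{\phi(u)\psi(v)}\,d\mu(u)\,d\mu(v)\Big\|_p\le\|\alpha^{1/2}\phi\|\,\|\alpha^{1/2}\psi\|.
\end{equation}
Put $\alpha_n=\max(1,2^n\alpha)$, $n\in\mathbb Z$. By the spectral theorem and the bound on $\alpha(u,u)$,
\begin{equation}\label{spec}
\max_X|k|^2+\sum_n2^n\|\alpha_n^{-1}k\|^2\ls\|\alpha^{-1/2}k\|^2,\qquad\sum_n2^{-n}\log\det\alpha_n\ls1 .
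\end{equation}

We shall construct increasing sets $\E_n$, $2^n\le N$, with increasing skeletons $S_n$; we write $d_n=d_{S_n}$. The construction uses constants $C_1,K,C_2,\Lambda,\eta$, which are chosen in this order. The values of $C_1$ and $C_2$ come from the proof of Lemma \ref{step}.

Suppose that the $S_{n'}$ are known for $n'<n$. Let $\mathcal D_n$ be the family of intervals $D$ with centre $c_\o$ and radius $C_12^lt_\o/\eta$, where $\o\in S_{n'}$, $n'\le n-K$ and $0\le l\le n-n'$. To such an interval we attach the number $b_D=2^{n-n'}$.

For an annulus $Q=(c,r,R)$ and $s\in\{0,1\}$ we use the following notation:
\begin{align*}
s=0:&\quad t=R,\quad X_0(Q)=\{u\in X:|u-c|\ge R\};\\
s=1:&\quad t=r,\quad X_1(Q)=\{u\in X:|u-c|\le r\}.
\end{align*}
Put $\o=c+\ii t$ and $w(u)=t/|u-\o|$. Let $b(v)$ be the largest $b_D$ such that $v\in D\in\mathcal D_n$ and $10D\cap Q=\varnothing$, or 0 if there is no such $D$. We write $\|\cdot\|_U$ for the norm in $L^2(\mu|U)$.

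We call an annulus $P$ {\it $n$-bad} if there are $Q$, $s$, a set $U\subset X_s(Q)$ with at least two points, and a function $k$ on $X$ such that $Q^*\cup U\subset P$ and
\begin{gather}
|k(v)|\le\Big(C_2+C_1b(v)\min\Big(1,\frac R{|v-c|}\Big)^2\Big)\sup_{y\in Q}\frac{|y-\o|}{|v-y|},\qquad v\in X\setminus Q^*,\label{size}\\
\int_U|k|w\,d\mu\ge\tfrac12\|w\|_U^2,\qquad\|w\|_U\ge20\|\alpha_n^{-1}k\|.\label{big}
\end{gather}

\begin{lem}\label{count}
Let $P_i=(c_i,r_i,R_i)$, $1\le i\le M$, be $n$-bad annuli such that $\Lambda P_j$ does not meet the convex hull of $\Lambda P_i$ for $i<j$. If $\Lambda$ is large enough, then
$$M\le C\Big(\log\det\alpha_n+\sum_{D\in\mathcal D_n}b_D^{1/2}\Big),$$
where $C$ does not depend on $K,C_2,\Lambda,\eta$.
\end{lem}

\Pf For each $D\in\mathcal D_n$, at most one $P_i$ meets $4D$ and has $R_i$ at least equal to the radius of $D$. Discard these annuli. The others form a forest, in which $j\prec i$ means that $P_j$ lies in the hole of $P_i$. We add a formal root above all of them.

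Let $Q_i,U_i,k_i,\o_i,t_i,w_i$ be the data attached to $P_i$. The functions $\psi_i=(\operatorname{sgn}k_i)\,w_i1_{U_i}/\|w_i\|_{U_i}$ are orthonormal (we put $\operatorname{sgn}0=1$). Consider the matrix
$$G_{ij}=(k_i,\psi_j)/(k_i,\psi_i),$$
whose diagonal entries equal 1. We show that, after a diagonal similarity, a large principal submatrix is close to the identity.

{\it The main part.} First omit the term with $b(v)$ in (\ref{size}). Put
$$a_i=\sup_{Q_i}|y-\o_i|,\quad a_i'=\sup_{Q_i}\frac{|y-\o_i|}{|y-c_i|},\quad e_i=\sup_{U_i}\frac{|v-\o_i|}{t_i},\quad e'_i=\sup_{U_i}\frac{|v-\o_i|}{t_i|v-c_i|}.$$
After conjugation by the numbers $\|w_i\|_{U_i}$, the entry $|G_{ij}|$ is at most a constant times $C_2a_i'e_j$ if $j\prec i$, $C_2a_ie_j'$ if $i\prec j$, and $C_2a_ie_j/|c_i-c_j|$ otherwise. We claim that
$$a_ie_i\ls R_i,\qquad a_i'e_i'\ls1/r_i.$$
If $s=1$, then $a_i\ls R_i$, $e_i\ls1$, $a_i'\ls1$ and $e_i'\ls1/r_i$. If $s=0$, then $a_i\ls t_i$ and $e_i\ls R_i/t_i$. In this case the hole of $P_i$ lies either in the hole of $Q_i^*$ or outside $Q_i^*$. In the first position, $a_i'\ls t_i/r_i$ and $e_i'\ls1/t_i$. In the second, $a_i'\ls t_i/|c_i-\o_i|$ and $e_i'\ls|c_i-\o_i|/(t_ir_i)$. This proves the claim.

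After a second conjugation we may assume that $a_i,e_i\ls R_i^{1/2}$. Since $a_i'\le a_i/r_i$ and $e'_i\le e_i/r_i$, there are numbers $\lambda_i$ such that
$$\lambda_i^{\pm2}\le R_i/r_i,\qquad a_i'\ls\lambda_ir_i^{-1/2},\qquad e_i'\ls\lambda_i^{-1}r_i^{-1/2}.$$
Finally, multiply row $i$ and divide column $i$ by $\prod_{l\succ i}\lambda_l$. Put $\tilde R_i=R_i\prod_{l\succ i}R_l/r_l$. The squared entries are now $\ls C_2^2N_{ij}$, where
$$N_{ij}=N_{ji}=\frac{\tilde R_j}{\tilde R_i}\quad\text{if }j\prec i,\qquad N_{ij}=\frac{\tilde R_i}{\tilde R_{i'}}\frac{\tilde R_j}{\tilde R_{j'}}\frac{R_{i'}R_{j'}}{|c_{i'}-c_{j'}|^2}\quad\text{if }i,j\text{ are incomparable}.$$
In the second formula $i'\succeq i$ and $j'\succeq j$ are distinct siblings. The sum of $\tilde R_j$ over the children of $i$ is at most $\tilde R_i/\Lambda$. The sum of $R_{i'}R_{j'}|c_{i'}-c_{j'}|^{-2}$ over the siblings $j'$ of $i'$ is $\ls1/\Lambda$, by comparison with an integral. Hence $\sum_{i\ne j}N_{ij}\ls M/\Lambda$.

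{\it The extra part.} Let $D\in\mathcal D_n$, let $\mathcal J$ be the set of $j$ for which $P_j$ meets $D$, and suppose that $\mathcal J\ne\varnothing$. For $i$ with $Q_i\cap10D=\varnothing$, the interval $D$ adds at most a constant times
$$x_{iD}=b_D^2\,\gamma_i^4\sum_{j\in\mathcal J}N_{ij},\qquad\gamma_i=\min\big(1,R_i/\dist(c_i,D)\big),$$
to the squared norm of row $i$. For the other $i$ it adds nothing. We claim that $\sum_ix_{iD}^{1/4}\ls b_D^{1/2}$.

Let $l_1\prec l_2\prec\cdots$ be the annuli whose holes contain $4D$, followed by the root. The children of $l_1$ that are $\succeq$ some $j\in\mathcal J$ meet $4D$. So they lie in $6D$, and the sum of their radii is at most a constant times the radius of $D$. We treat them together as one index $l_0$, with the centre and radius of $D$.

If $i=l_g$, then $\sum_{\mathcal J}N_{ij}\ls\Lambda^{-g}$. Any other $i$ under consideration satisfies $i\preceq i'$ for a sibling $i'$ of some $l_g$, $g\ge0$. Then $|c_{i'}-c_{l_g}|\gs R_{i'}+R_{l_g}$, and
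$$\sum_{\mathcal J}N_{ij}\ls\frac{\Lambda^{-g}R_{l_g}}{|c_{i'}-c_{l_g}|},\qquad\gamma_i\ls\frac{R_i}{|c_{i'}-c_{l_g}|}.$$
We have $\sum_{i\preceq i'}R_i\ls R_{i'}$ and $\sum_{i'}R_{i'}R_{l_g}^{1/4}|c_{i'}-c_{l_g}|^{-5/4}\ls1$. The claim follows.

Thus, after discarding $O(\sum b_D^{1/2})$ further indices, the extra part of each row has squared norm at most $1/64$.

{\it Conclusion.} If more than half of the indices have been discarded, we are done. Otherwise, for large $\Lambda$, the remaining $M'\times M'$ submatrix of $G$ is similar to $I+B$ with $\|B\|_{\boldsymbol S_2}^2\le M'/8$. So it has at least $h=\lceil M'/2\rceil$ eigenvalues of modulus at least $1/2$.

On the other hand, this submatrix equals $T\alpha_n\Psi$, where $\Psi$ is an isometry and, by (\ref{big}), the rows of $T$ have norm at most $1/10$. The inequalities of Weyl and Horn for products of singular values give
$$2^{-h}\le\Big(\frac{M'}{100h}\Big)^{h/2}\det\alpha_n .$$
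Hence $h\le\log\det\alpha_n$. \bl

{\bf Construction of the metric.} For $n\le-2$ we have $\alpha_n=1$. There are no $n$-bad annuli, and we take $\E_n=\{\infty\}$. For larger $n$, choose $n$-bad annuli $P_1,P_2,\dots$ successively, subject to the separation condition of Lemma \ref{count}. Each time take the outer radius within a factor 2 of its infimum; the infimum is positive because $U$ has two points. The process stops after $M_n$ steps, and we obtain $\E_n$ by adding the points $c_i\pm R_i$ to $\E_{n-1}$.

Let $\Sigma=\sum2^{-n}M_n$. By Lemmas \ref{gate}(a) and \ref{count} and by (\ref{spec}),
$$\Sigma\ls1+\Sigma\sum_{l\ge K}(l+1)2^{-l/2}.$$
We fix $K$ so large that this gives $\Sigma\ls1$. Then $\sum2^{-n}|S_n|\ls1$.

If $P$ is $n$-bad, then $\Lambda P$ meets the convex hull of some $\Lambda P_i$ for which $R_i$ is at most twice the outer radius of $P$. Hence $d_n(\Lambda P)\ge c(\Lambda)>0$. By Lemma \ref{sand} we can fix $\eta$ so small that
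\begin{equation}\label{nobad}
\text{no data with }d_n(Q^*\cup U)\le\eta\text{ satisfy both (\ref{size}) and (\ref{big}).}
\end{equation}

In the rest of this section,
$$\rho=\max_n2^{-n/2}\min(1,d_n/\eta),\qquad W(Q,u)=N^{-1}+\rho(Q^*\cup\{u\})^2,$$
$$\kappa_0(Q)=\int_{X_0(Q)}\frac{d\mu}{(u-c)^2W(Q,u)},\qquad\kappa_1(Q)=\int_{X_1(Q)}\frac{d\mu}{W(Q,u)}.$$
A set $Z$ as in Lemma \ref{sand} can be enclosed in an annulus $P$ as there with
\begin{equation}\label{encl}
\rho(P^*)\ls\rho(Z),
\end{equation}
the constants being absolute. Indeed, apply the lemma with the constant 400 to the last $S_n$ for which $2^{-n/2}>2\rho(Z)$, taking $\delta_\o=\eta2^{n'/2}\rho(Z)$ if $\o$ first appears in $S_{n'}$.

We write $E^d_s$ for $E_s$ defined with polynomials of degree at most $d$.

\begin{lem}\label{step}
Let $j\in\{1,2\}$, $d=m+2+j$ and $\|g\|_{p+j}<\infty$. Put $g_\phi(y)=\int\dg g(u,y)\overline{\phi(u)}\,d\mu(u)$. Suppose that for all $Q$, $s$ and $\phi$,
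$$E^{d-1}_{(j-1)s}(g_\phi,Q)\,\kappa_s(Q)^{(j-1)/2}\le\|\alpha^{1/2}\phi\|.$$
Then $E^d_{js}(g,Q)\,\kappa_s(Q)^{j/2}\ls1$ for all $Q$ and $s$.
\end{lem}

\Pf Lemma \ref{real}, applied to $\dg^jg(y,c,\dots,c)$, gives $E^d_{js}(g,Q)\ls R^{j(1-s)}\|g\|_{p+j}$. Also $\kappa_s(Q)\le NR^{2s-2}$. So the supremum $\Gamma$ of the quantities to be estimated is finite. We may assume that $\Gamma>0$. Choose $Q$ and $s$ that give at least $\Gamma/2$, and assume that $c=0$. Put $E=E_{js}^d(g,Q)$ and $\kappa=\kappa_s(Q)$, and let $q$ be the best polynomial.

Let $\e$ be a median of $W(Q,u)^{1/2}$ with respect to the measure whose total mass is $\kappa$. Then $\rho(Q^*)\le\e$. In Steps 1--3 the implicit constants do not depend on $K,\Lambda,\eta$.

{\it Step 1: growth of $g-q$.} For every annulus $P=(c',r',R')$ there is a polynomial $q_P$ of degree at most $d$ such that
\begin{equation}\label{sup}
|g-q_P|\ls\Gamma R'^{\,p}\Big(\int\frac{d\mu(u)}{(R'^2+(u-c')^2)W(P,u)}\Big)^{-j/2}\quad\text{on }100P.
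\end{equation}
To see this, cut $P$ at a median of $|u-c'|$ for the measure in (\ref{sup}). Use the definition of $\Gamma$ with $s=1$ on the outer part and with $s=0$ on the inner part, and note that a function $h$ vanishing near $c'$ satisfies $|h(y)|\le|y-c'|^p\|h\|_p$. The difference of the two polynomials satisfies the bound near the cut, and hence everywhere inside it.

Let $v\in\R\setminus Q^*$. If $|v|>R$, put $\tau=R$ and choose an integer $l\ge0$ with $2^l\asymp|v|/R$. If $|v|<r$, put $\tau=r$ and $l=0$. We claim that
\begin{equation}\label{grow}
|(g-q)(v)|\ls E\tau^{p+js}\,2^{ld}\,\Xi,\qquad\Xi=1+4^{-l}\big(\rho(v,\tau)/\e\big)^j.
\end{equation}
For any $\o'=c'+\ii t'$ and $i\ge0$, a direct calculation gives
\begin{equation}\label{har}
d_{\o'}([\tau,2\tau])\gs\frac{t'\tau}{(t'+|c'|+\tau)^2},\qquad d_{\o'}(\tau,\ii2^i\tau)\ls2^id_{\o'}([\tau,2\tau]).
\end{equation}
For $0\le i\le l$, enclose $[\tau,2\tau]\cup\{\ii2^i\tau\}$ in an annulus $P_i$ as in (\ref{encl}). Enclose the last of these sets together with $v$ in $P_{l+1}$. Then $\e_i=\rho(P_i^*)\ls2^i\e$ for $i\le l$, and $\e_{l+1}\ls2^l\e+\rho(v,\tau)$. We have $W(P_i,u)\ls\e_i^2+W(Q,u)$. By the choice of $\e$, (\ref{sup}) becomes
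$$|g-q_{P_i}|\ls E\tau^{p+js}2^{i(p+j)}(1+\e_i/\e)^j\quad\text{on }100P_i.$$
For $i\le l$, the sets $100P_i$ and $100P_{i+1}$ both contain nine tenths of $[-2^i\tau,2^i\tau]$. On $[\tau,2\tau]$ we have $|g-q|\ls E\tau^{p+js}$. Estimate the differences of consecutive polynomials $q,q_{P_0},\dots,q_{P_{l+1}}$ at $v$ by the Remez inequality. Since $d>p+2j$ and $d\ge p+j+2$, we obtain (\ref{grow}).

{\it Step 2: test vectors.} By the Hahn--Banach theorem there is a linear functional $\xi$ that annihilates the polynomials of degree at most $d$ and satisfies $\xi(g)=E$ and $|\xi(h)|\le\|\chi_Qhy^{-js}\|_p$. Put $\ell_0(y)=t$, $\ell_1(y)=y$ and
$$k_i(u)=E^{-1}\xi\big(\ell_i\,\dg g(u,\cdot)\big),\qquad i=0,1.$$
Then $k_1(u)-uk_0(u)/t=1$, and so $|k_0|+|k_1|\ge w$. Since $|\ell_iy^{-s}|\ls t^{1-s}$ on $Q^*$, the hypothesis and Lemma \ref{real}(b) give
\begin{equation}\label{kH}
\|\alpha^{-1/2}k_i\|\ls E^{-1}t^{1-s}\kappa^{-(j-1)/2}.
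\end{equation}

Let $v\notin Q^*$ and $B=\sup_{y\in Q}|y-\o|/|v-y|$. The M\"obius function $\gamma(y)=\ell_i(y)/(v-y)$ is $O(B)$ on $200Q$, and
$$Ek_i(v)=(g-q)(v)\,\xi(\gamma)-\xi\big(\gamma(g-q)\big).$$
The second term is $O(BE)$. We also have $|\xi(\gamma)|\ls B2^{-ld}\tau^{-p-js}$. For $|v|<r$ this follows from Lemma \ref{real}(b), and for $|v|>R$ we first replace $\gamma$ by $\gamma\cdot(y/v)^d$, which differs from it by a polynomial of degree at most $d$. So (\ref{grow}) gives $|k_i(v)|\ls B\,\Xi$.

{\it Step 3: the vectors satisfy (\ref{size}) if $2\rho(Q^*)\le2^{-n/2}\le3\e$.} Let $C_3\ge3\cdot2^{K/2}$ be a large constant. If $\rho(v,\tau)\le C_32^l\e$, then $\Xi\ls C_3^2$, and this determines $C_2$.

Otherwise $\rho(v,\tau)=2^{-n'/2}\min(1,d_{\o'}(v,\tau)/\eta)$ for some $n'\le n-K$ and some $\o'=c'+\ii t'\in S_{n'}$. Write this minimum as $\asymp2^{-l'}$ with an integer $0\le l'\le n-n'$. Put $\delta=\eta2^{(n'-n)/2}$. Then
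$$d_{\o'}(Q^*)\le\delta,\qquad d_{\o'}(v,\tau)\gs\eta2^{-l'}\gs C_32^l\delta.$$
Let $T=2^l\tau$ and $H=t'+|c'|+T$. By (\ref{har}) and the triangle inequality,
$$\frac{t'T}{|v-\o'|H}\asymp d_{\o'}(v,\ii T)\gs\eta2^{-l'}\gs C_3\frac{t'T}{H^2}.$$
Therefore $|v-\o'|\ls H/C_3$, which forces $H\asymp T$. Consequently $|v-\o'|\ls2^{l'}t'/\eta\ls T/C_3$, whereas $\dist(v,Q)\gs T$. With a suitable $C_1$, the point $v$ lies in some $D\in\mathcal D_n$ with $10D\cap Q=\varnothing$ and $b_D=2^{n-n'}\gs(\rho(v,\tau)/\e)^j$. This proves (\ref{size}).

{\it Step 4.} For $2^{-n/2}\le3\e$ let $U_n=\{u\in X_s(Q):2W(Q,u)^{1/2}\le2^{-n/2}\}$. If $U_n\ne\varnothing$, then $2^n\le N$ and $d_n(Q^*\cup U_n)\le\eta$, and one of $k_0,k_1$ satisfies the first inequality in (\ref{big}). If $U_n$ has at least two points, (\ref{nobad}) gives $\|w\|_{U_n}\le20\max_i\|\alpha_n^{-1}k_i\|$. The levels at which $U_n$ is a single point $u$ contribute $\ls w(u)^2\ls\max_i|k_i(u)|^2$ to the sum below. So by the choice of $\e$, by (\ref{spec}) and by (\ref{kH}),
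$$t^{2-2s}\kappa\ls\sum_n2^n\|w\|_{U_n}^2\ls\max_i\|\alpha^{-1/2}k_i\|^2\ls E^{-2}t^{2-2s}\kappa^{1-j}.$$
Thus $\Gamma\ls1$. \bl

Apply the lemma with $j=1$ to $g=f_\psi$, where $\|\alpha^{1/2}\psi\|\le1$. Up to a constant, its hypothesis holds by (\ref{al}) and Lemma \ref{real}(a). The conclusion is, up to a constant, the hypothesis for $j=2$ and $g=f$. A second application gives
$$E_0(f,Q)\kappa_0(Q)+E_2(f,Q)\kappa_1(Q)\ls1.$$
Give the weight $\eta^{-2}2^{-n}$ to each point that first appears in $S_n$. The sum of the weights is bounded, and the corresponding metric (\ref{W}) dominates $\rho$. Normalizing the weights, we obtain $\Gamma_m(f)\ls1$.

\section{\bf The sufficiency of the condition}

Assume that $\|f^{(m)}\|_{L^\infty}\le1$ and $\Gamma_m(f)<1$. We prove that
\begin{equation}\label{goal}
\|\dg^mf\|_{\mu,\mu}\ls1
\end{equation}
for the normalized counting measure $\mu$ on any set $X$ of $N$ points. This is enough. Indeed, $\|\Phi\|_\fM\le2\sup_\mu\|\Phi\|_{\mu,\mu}$ over all probability measures, and since $\dg^mf$ is continuous, an atom of rational mass can be replaced by a cluster of equal atoms. From now on $\rho$ is the metric (\ref{W}) provided by the definition of $\Gamma_m$.

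\medskip
{\bf An extension of $f$.} Let $Q=(c,r,R)$ and $s\in\{0,2\}$. Let $q$ be the best polynomial for $E_s(f,Q)$, and put $g=\chi_Q(f-q)(y-c)^{-s}$. To a nonreal point $\z=x+\ii t$ of $\hat Q=\{r/4<|\z-c|<4R\}$ we attach the polynomial $q+(y-c)^sg_x$ and the number $E_s(f,Q)|\z-c|^s|t|^p$. The polynomial approximates $f$ within a constant times this number on nine tenths of $[x-|t|,x+|t|]$.

To every nonreal $\z$ we also attach the Taylor polynomial of degree $m$ of $f$ at $x$, and the number $|t|^m\max_{|y-x|\le|t|}|f^{(m)}(y)-f^{(m)}(x)|$.

By the Remez inequality, any two pairs $(q_i,\e_i)$ attached to $\z$ satisfy $|q_1(\z)-q_2(\z)|\le C(\e_1+\e_2)$. Define $\re F(\z)=\inf_i(\re q_i(\z)+C\e_i)$, define $\im F$ in the same way, and put $F=f$ on $\R$. Then $F$ is a Borel function and $|F(\z)-q_i(\z)|\ls\e_i$ for all $i$. In particular, near a real point $y$ the function $F$ differs from the Taylor polynomial of degree $m$ of $f$ at $y$ by $o(|\z-y|^m)$.

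Put $[\Theta]=\|\V_\Theta F\|_*$. The function $G$ that equals $(F-q)(\z-c)^{-s}$ on $\hat Q$ and $g_{\re\z}(\z)$ elsewhere has $\|G\|_*\ls E_s(f,Q)$. So by Lemma \ref{cplx},
\begin{equation}\label{loc}
[\Theta(\z-c)^{-s}]\ls E_s(f,Q)\quad\text{for cutoffs }\Theta\text{ supported in }\hat Q.
\end{equation}
The functions $\V_\Theta F$ are of class $C^m$ on $\R$. At distinct points,
\begin{equation}\label{dd}
\dg^k\V_\Theta F(x_0,\dots,x_k)=-\frac1\pi\int\frac{\Theta\,\bar\partial F}{(\z-x_0)\cdots(\z-x_k)}\,dA(\z),
\end{equation}
where the right-hand side is understood through partial fractions. The identities for such functions that we use below are identities between partial fractions, extended by continuity to coinciding points.

\medskip
{\bf The levels.} Choose $n_*\ge1$ with $2^{n_*}\asymp N$, a large number $L$, and small numbers $\delta\gg\delta'$. Put $\E_0=\{\infty,\pm L\}$. For $1\le n\le n_*$, let $\E_n^0$ consist of $\E_0$ and, for each $j\le n$ and each $k$ with $2^j\beta_k\ge1$, of $\lceil10(2^j\beta_k)^{1/2}\rceil$ points of $\hat\R$ equally spaced in $d_{\o_k}$.

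Let $\E_{n_*}$ consist of $\E_{n_*}^0$ and the points $x\pm\delta$, $x\in X$. For $n=n_*-1,\dots,1$, let $\E_n$ consist of $\E_n^0$ and every third point of $\E_{n+1}$. Finally, add the points $x\pm\delta'$, $x\in X$, to $\E_{n_*}$ to obtain $\E_{n_*+1}$.

Since $\sum\beta_k\le1$, we have $\sum2^{-n}|\E_n|\ls1$. Lemma \ref{gate}(c) applies to consecutive sets. Choose increasing skeletons $S_n$, and write $d_n=d_{S_n}$. Considering the centre of three consecutive grid points, we see that for real $y,y'$,
\begin{equation}\label{rho}
d_n(y,y')\le\eta_0\quad\Longrightarrow\quad\rho(y,y')\ls2^{-n/2}.
\end{equation}
Define the measures
$$d\sigma_{n,y}(u)=\frac{d\mu(u)}{2^{-n}+\rho(y,u)^2}.$$
They increase with $n$, and they are comparable for all $y$ in a $d_n$-ball of radius $\eta_0$. If $U_j\subset X$ lies within $d_j$-distance $\eta_0$ of $y$, then
\begin{equation}\label{sum}
\sum_{j\le n}2^j\mu|U_j\ls\sigma_{n,y}.
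\end{equation}

\begin{lem}\label{H}
Let $y\in X$, and let $\Theta$ be a cutoff supported in a $d_n$-ball about $y$ of sufficiently small fixed radius. Then for every real $z\notin\supp\Theta$ and every $\o$,
$$[\Theta(\z-z)^{-2}]\ls\Big(|z-\o|^2\int\frac{d\sigma_{n,y}(u)}{|u-\o|^2}\Big)^{-1}\sup_{\z\in\supp\Theta}d_\o(\z,z)^{-2}.$$
\end{lem}

\Pf Let $\o=c+\ii t$ and $\sigma=\sigma_{n,y}$. The right-hand side equals $B/M$, where
$$B=\sup_{\supp\Theta}\frac{\la\z\ra_\o^2}{|\z-z|^2},\qquad M=\int\frac{t^2\,d\sigma(u)}{|u-\o|^2}.$$
By Lemma \ref{sand} and (\ref{rho}), $\Theta$ is supported in $\{r\le|\z-c'|\le R\}$ for an annulus $P=(c',r,R)$ with $\rho(800P\cup\{y\})\ls2^{-n/2}$. Since $2^n\ls N$, inequality (\ref{crit}) holds for the annuli $Q\subset2P$, up to a constant, with $\sigma$ in place of $d\mu/W$.

Suppose first that $c'=c$. Let $\tau$ be a median of $|u-c|$ for the measure defining $M$. Then
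$$\int_{|u-c|\ge\tau}\frac{d\sigma}{(u-c)^2}\ge\frac M{2t^2},\qquad\sigma\{|u-c|\le\tau\}\ge\frac M2.$$
Split $\Theta=\Theta_0+\Theta_1$ with $\Theta_0=\Theta\,\vartheta((\z-c)/\tau)$. By (\ref{crit}) and (\ref{loc}), $[\Theta_0]\ls t^2/M$ and $[\Theta_1(\z-c)^{-2}]\ls1/M$. Multiply these twice by $(\z-z)^{-1}$ and by $(\z-c)/(\z-z)$ respectively, and use Lemma \ref{cplx}(a).

In general put $D=|c-c'|$ and $\o'=c'+\ii(t+D)$. Passing from $\o$ to $\o'$ decreases $M$ by at most a constant factor. It increases $B$ by at most a constant factor if $t\ge10^{-5}D$, or if $|\z-c|\ge10^{-5}D$ on the support. This reduces these two cases to the first one.

It remains to treat the part of $\Theta$ in $|\z-c|\le2\cdot10^{-5}D$ when $t<10^{-5}D$. If this part is not zero, then $[c-D/10,c+D/10]\subset2P$. Split it by $\vartheta((\z-c)/t)$. The outer piece lies in an annulus with centre $c$, and the inner piece lies in the annulus $(c+3t,t,5t)$. Both situations have been covered. \bl

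{\bf Telescoping.} Let $\eta>0$ be small. Let $\pi_n(y)$ be a point nearest to $y\in X$ in a maximal $\eta$-separated subset of $(X,d_n)$. A {\it cell of level $n$} is a level set of $(\pi_n,\pi_{n+1})$. By Lemma \ref{gate}, there are $\ls|\E_{n+1}|$ cells of level $n$, and a $d_n$-ball of radius $\eta_0$ meets a bounded number of them.

Let $\o_1,\o_2\in S_n$ be the gates of $\pi_n(y)$. Choose $\vartheta_i=1-\vartheta\circ\gamma_i$ equal to 1 where $d_{\o_i}(\pi_n(y),\cdot)\le3\eta$ and supported where this distance is at most $8\eta$. Put
$$\chi_n=\vartheta_1\vartheta_2,\qquad U_n=\{x\in X:d_{\o_i}(\pi_n(y),x)\le9\eta,\ i=1,2\};$$
both depend on $y$. Suppose that $\Psi_\psi(x,y)$ depends linearly on a function $\psi$. Then
$$1_{U_n}\Psi_{\chi_n}-1_{U_{n+1}}\Psi_{\chi_{n+1}}=1_{U_n}\Psi_{\chi_n(1-\chi_{n+1})}-1_{U_{n+1}}\Psi_{\chi_{n+1}(1-\chi_n)}+(1_{U_n}-1_{U_{n+1}})\Psi_{\chi_n\chi_{n+1}},$$
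where the indicators are functions of $x$. Use $1-\chi_n=(1-\vartheta_1)+\vartheta_1(1-\vartheta_2)$, and split the complement of $U_n$ in the same way.

We see that on a cell $J$ of level $n$ this difference is a sum of a bounded number of {\it separated terms} $\pm1_U(x)1_J(y)\Psi_\psi$. This means that $\psi$ is a cutoff and that, for some $\o\in S_{n+1}$, one of the sets $U,J$ is at $d_\o$-distance at least $\eta$ from $\supp\psi$. In these terms, moreover, $d_n(U\cup J\cup\supp\psi)\le C\eta$. In the same way, $\Psi_1-1_{U_{n+1}}\Psi_{\chi_{n+1}}$ is a bounded sum of separated terms on $J$.

A set of real points at $d_\o$-distance $\gs1$ from $\supp\psi$ can be split into a bounded number of parts $Z$ of very small $d_\o$-diameter. Take a real point $z_0$ very close to $Z$, and a real point $\z_0$ at distance $\gs1$ from $Z$. The identity
$$\frac1{\z-z}=\frac{\z_0-z_0}{(\z_0-z)(\z-z_0)}\Big(1-\frac{(z-z_0)(\z_0-\z)}{(\z_0-z)(\z-z_0)}\Big)^{-1}$$
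then gives, for $z\in Z$ and $\z$ in a neighbourhood of $\supp\psi$,
\begin{equation}\label{exp}
\frac1{\z-z}=\sum_{k\ge0}b_k(z)\frac{\gamma(\z)^k}{\z-z_0},\qquad|b_k(z)|\ls2^{-k}\frac{|z_0-\o|}{|z-\o|}.
\end{equation}
Here $\gamma$ is a M\"obius function so small on $\supp\psi$ that, by Lemma \ref{cplx}(a), multiplication by $\gamma$ does not increase $[\,\cdot\,]$.

\medskip
{\bf Removing the last variable.} Apply the telescoping to $\Psi_\psi=\dg^m\V_\psi F$, with $x=x_0$ and $y=x_m$, from level 0 to level $n_*$.

If $L$ is large, then $U_0=X$, and $\chi_0$ is a single cutoff at the scale $L$. Let $q$ be the Taylor polynomial of degree $m-1$ of $f$ at 0. Near $X$, the function $F-q-\V_{\chi_0}F$ is the Cauchy transform of $(F-q)\bar\partial\chi_0$, and $|F-q|\ls L^m$ on $\supp\chi_0$. Hence $\|\dg^mf-\Psi_{\chi_0}\|_\fM\ls1$.

At level $n_*$ the gates of $y$ can be taken near $y+\ii\delta$, so that $\chi_{n_*}$ is a cutoff at the scale $\delta$ about $y$. Subtracting the Taylor polynomial of degree $m$ at $y$, we see that $\V_{\chi_{n_*}}F\to0$ in $C^m$ as $\delta\to0$. All estimates below are uniform in $\delta$, and so we may ignore this last term.

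Reversing the order of the variables if necessary and subdividing, we are left with terms
$$I=1_U(x_0)1_Z(x_m)\,\dg^m\V_\Theta F .$$
Each has a level $n_0=n(I)<n_*$ and a point $\o_0\in S_{n_0+1}$. The set $U\cup Z\cup\supp\Theta$ lies within $d_{n_0}$-distance $C\eta$ of a point $y_0\in X$. The expansion (\ref{exp}) holds on $Z$ with a point $z_0\notin X$ for which $d_{\o_0}(z_0,\z)\ge\eta/2$ on $\supp\Theta$. There are $\ls|\E_{n_0+1}|$ terms of level $n_0$, and for a given $y$, a bounded number of them have $d_{n_0}(y,y_0)\le\eta_0$. Put
$$r_I=2^{n_0}|z_0-\o_0|^2\int_Z\frac{d\mu(z)}{|z-\o_0|^2}.$$

By (\ref{dd}) and (\ref{exp}), $I=\sum_kb_k(x_m)1_U(x_0)\Phi_k$, where $\Phi_k=\dg^{m-1}\V_{\Theta\gamma^k/(\z-z_0)}F(x_0,\dots,x_{m-1})$. Absorbing $T_m$ in the vector $\xi$, we get
$$\|I\|_{\mu,\mu}\ls(2^{-n_0}r_I)^{1/2}\sup_{k,\nu}\|1_U\Phi_k\|_{\mu,\nu},$$
where $\nu$ runs over the probability measures.

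Fix $k$, and write $x=x_0$ and $y=x_{m-1}$. Put
$$H_\psi=\V_{\psi\Theta\gamma^k(\z-z_0)^{-2}}F,\qquad\{\psi\}=\|H_\psi\|_*,$$
$$h_\psi(x)=\dg^pH_\psi(x,x_1,\dots,x_p)-\dg^pH_\psi(z_0,x_1,\dots,x_p).$$
As a function of $x\in\hat\R$ and $x_1,\dots,x_p$, with $x$ in the first or the last place, $h_\psi$ has $\|h_\psi\|_\fM\le2\{\psi\}$.

Introduce the coordinate $\tilde\z=1/(z_0-\z)$, and put
$$\Delta_\psi(x,y)=\frac{h_\psi(x)-h_\psi(y)}{\tilde x-\tilde y}.$$
The Leibniz rule gives $\Phi_k=\tilde x\big(\Delta_1(x,\infty)-\Delta_1(x,y)\big)$. The norm of the first summand is bounded by that of $\tilde x\Delta_1$ with $\nu$ concentrated at $\infty$. Therefore
\begin{equation}\label{red}
\|I\|_{\mu,\mu}\ls(2^{-n_0}r_I)^{1/2}\sup_{k,\nu}\|1_U\Delta_1\|_{\tilde\mu,\nu},\qquad d\tilde\mu=\tilde x^2d\mu,
\end{equation}
where $\nu$ now runs over the probability measures on $X\cup\{\infty\}$.

{\it Until (\ref{one}) is proved, we use the new coordinate and omit the tildes on points.} Thus $z_0=\infty$. Put $d\tilde\sigma_{n,y}=u^2d\sigma_{n,y}$ and
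$$\kappa_{n,y}(\o)=\int\frac{d\tilde\sigma_{n,y}(u)}{|u-\o|^2}.$$
This is the expression in parentheses in Lemma \ref{H} for $z=z_0$. Hence
\begin{equation}\label{H2}
\{\psi\}\ls1/\kappa_{n,y}(\o)
\end{equation}
if $\psi$ is a cutoff, $\psi\Theta$ is supported in a small $d_n$-ball about $y$, and $d_\o(\cdot,\infty)\gs1$ on its support. By (\ref{dd}), $h_\psi$ is a Cauchy transform in the new coordinate. So for real $c$, and for real $v$ outside the support,
\begin{equation}\label{id}
\Delta_\psi(v,v')=\Delta_\psi(v',v)=h_{\psi/(\z-v)}(v'),\qquad(v'-c)h_\psi(v')=h_{(\z-c)\psi}(v')-h_{(\z-c)\psi}(c).
\end{equation}

\begin{lem}\label{term}
Let $\psi$ be a cutoff such that $\psi\Theta$ is supported in a small $d_n$-ball about $y_1\in X$, and let $U'\subset X$ lie in the same ball. Suppose that $U'$ or $J$ is at $d_\o$-distance $\gs1$ from $\supp\psi\Theta$, and that $\{\psi\}\ls1/\bar\kappa$. Then
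$$\|1_{U'}(x)1_J(y)\Delta_\psi\|^2_{\tilde\mu,\nu}\ls2^{-n}\int_J\frac{\min(\bar\kappa,\varrho(y))}{\bar\kappa^2}\,d\nu(y),\qquad\varrho(y)=\frac{2^nt_\o^2}{|y-\o|^2}\int_{U'}\frac{d\tilde\mu(x)}{|x-\o|^2}.$$
\end{lem}

\Pf Let $\o=c+\ii t$. Define $\infty=t_0>t_1>\dots>t_l>t$ by the condition $\bar\kappa+\kappa_{n,y_1}(c+\ii t_j)=2^j\bar\kappa$, with $l$ as large as possible, and put $t_{l+1}=t$. Let $\vartheta_j=\vartheta((\z-c)/t_j)$ for $j\le l$, and $\vartheta_{l+1}=0$. The functions $\psi_j=\psi(\vartheta_j-\vartheta_{j+1})$ add up to $\psi$. By (\ref{H2}), $\{\psi_j\}\ls2^{-j}/\bar\kappa$. Also $\la\z\ra_\o\ge t_{j+1}$ on $\supp\psi_j$.

Let $v$ be the separated variable and $v'$ the other one. Apply the first identity in (\ref{id}), and expand $1/(\z-v)$ by (\ref{exp}) about a point $v_0$. On the support, $|v_0-\o|/|\z-v_0|\ls t/\la\z\ra_\o$. So by Lemma \ref{cplx}(a), the functions $\varphi=\psi_j|v_0-\o|/(\z-v_0)$ satisfy
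$$t_{j+1}\{\varphi\}+\{(\z-c)\varphi\}\ls t\{\psi_j\},$$
and this persists after multiplication by the powers of the M\"obius function in (\ref{exp}). Put $\o'=c+\ii t_{j+1}$. By the second identity in (\ref{id}), $(v'-\o')h_\varphi(v')$ has multiplier norm $\ls t\{\psi_j\}$. Now (\ref{ab}) bounds the $j$th piece by a constant times
$$\frac{t}{2^j\bar\kappa}\,\Big\|\frac1{v-\o}\Big\|_{L^2}\Big\|\frac1{v'-\o'}\Big\|_{L^2},$$
where the two norms refer to $\tilde\mu|U'$ and $\nu|J$ in the appropriate order.

Let $r(\o)=2^n\int_{U'}|x-\o|^{-2}d\tilde\mu$. Then $r(\o')\le r(\o)$, $t^2r(\o)\le t_{j+1}^2r(\o')$, and $r(\o')\ls\kappa_{n,y_1}(\o')\ls2^j\bar\kappa$ by (\ref{sum}). Whether $v=x$ or $v=y$, it follows that the square of the bound is
$$\ls2^{-n}\int_J\frac{\min(2^j\bar\kappa,\varrho(y))}{4^j\bar\kappa^2}\,d\nu(y).$$
It remains to take square roots and sum over $j$. \bl

{\bf The second telescoping.} We now apply the telescoping to $\Delta_\psi$, from level $n_0+1$ to level $n_*+1$, with a parameter $\eta'$ much smaller than $\eta$. From here on, cells are those for $\eta'$, and $\eta_1=C\eta'$ is the bound for the diameters of the terms. As before, the term of level $n_*+1$ tends to 0 as $\delta'\to0$, with $\delta$, $I$ and $k$ fixed.

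The points $y$ with $d_{n_0}(y,y_0)>C'\eta$, for a suitable $C'$, form two sets, each separated from $\supp\Theta$ by a gate of $y_0$. They include the original point at infinity. The other points lie in a bounded number of cells of level $n_0$. So the telescoping starts with a bounded number of separated terms. Apply Lemma \ref{term} to them with $n=n_0$ and $\bar\kappa=\kappa_{n_0,y_0}(\o_0)\gs r_I$. Their total norm is $\ls(2^{n_0}r_I)^{-1/2}$.

Call a cell $J$ of level $n$, $n_0<n\le n_*$, {\it relevant to $I$} if it is within $d_n$-distance $\eta_1$ of $\supp\Theta$. Only such cells give nonzero terms, and for $y$ in them, $d_{\o_0}(y,\infty)\ge\eta/4\ge2\eta_1$. For these $y$ put
$$\bar\kappa_n(y)=\max\{\kappa_{n,y}(\o):\o\in S_n,\ d_\o(y,\infty)\ge2\eta_1\},\qquad\M_n(y)=\int\max_{\o\in S_{n+1}}\frac{t_\o^2\,d\tilde\sigma_{n,y}(u)}{|y-\o|^2|u-\o|^2}.$$
Both quantities increase with $n$, and $\bar\kappa_n(y)\gs r_I$. By (\ref{H2}), Lemma \ref{term} applies to the terms of $J$ with $\bar\kappa=\max_J\bar\kappa_n$. Their total norm is therefore at most a constant times
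\begin{equation}\label{cost}
\Big(2^{-n}\int_J\frac{\min(\bar\kappa_n(y),\varrho_n(y))}{\bar\kappa_n(y)^2}\,d\nu(y)\Big)^{1/2}.
\end{equation}
Here $\varrho_n$ is the sum of the functions $\varrho$ of these terms. By (\ref{sum}), $\sum_{n_0<j\le n}\varrho_j(y)\ls\M_n(y)$.

\begin{lem}\label{wts}
For each cell $J$ of level $n$ and each $I$ to which it is relevant, there are numbers $0<a_{IJ}\le b_{IJ}$ such that $\M_{n(I)}\gs a_{IJ}$ and $\M_{n-1}\gs b_{IJ}$ on $J$, and
$$\sum_Ir_I(a_{IJ}b_{IJ})^{-1/2}\le4.$$
\end{lem}

\Pf In this proof we use the original coordinate. In it, $\M_n(y)$ is $|y-z_0|^2$ times the same integral taken with respect to $\sigma_{n,y}$. For each $I$ put
$$\lambda_I(y)=\frac{2^{n_0}t_{\o_0}^2}{|y-\o_0|^2}\int_Z\frac{d\mu(z)}{|z-\o_0|^2}.$$
For $y\in J$ we have $|y-z_0|^2\lambda_I(y)=d_{\o_0}(y,z_0)^2\,r_I\gs r_I$. There is a bounded number of the $I$ on each level, and so (\ref{sum}) gives, for $n(I)\le j<n$,
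$$\M_j(y)\gs|y-z_0|^2\sum_{n(I')\le j}\lambda_{I'}(y).$$
All the points $\o_0$ belong to $S_n$. Divide the $I$ into two classes by the partition of Lemma \ref{gate}(b) for the point $\pi_n(J)$, and put $\ell_I=\lambda_I(\pi_n(J))$. For each $y\in J$, the ratios $\lambda_I(y)/\ell_I$ within a class are comparable to one another. So we can take
$$a_{IJ}=\frac{r_I}{\ell_I}\sum_{n(I')\le n(I)}\ell_{I'},\qquad b_{IJ}=\frac{r_I}{\ell_I}\sum\ell_{I'},$$
with both sums over the class of $I$. The last assertion follows from the inequality $\sum_i\ell_i(\ell_1+\dots+\ell_i)^{-1/2}\le2(\sum\ell_i)^{1/2}$. \bl

Write $n(J)$ for the level of $J$, and put $\Sigma_I=\sum_J2^{-n(J)}(a_{IJ}b_{IJ})^{-1/2}$, the sum being over the relevant cells. We claim that
\begin{equation}\label{one}
\|1_U\Delta_1\|_{\tilde\mu,\nu}\ls(2^{n_0}r_I)^{-1/2}+\Sigma_I^{1/2}.
\end{equation}
Let $C_4$ be a large constant. We split each integral in (\ref{cost}) into two parts.

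{\it The part where $\M_n(y)\le C_4\bar\kappa_n(y)$.} Here the integrand is
$$\ls\frac{\varrho_n}{\M_n^2}\ls(a_{IJ}b_{IJ})^{-1/2}\,\frac{\varrho_n\M_{n_0}^{1/2}}{\M_n^{3/2}}.$$
Since $\M_n\gs\M_{n_0}+\sum_{j\le n}\varrho_j$, the sum over $n$ of the last fraction is bounded for each $y$. By the Cauchy--Schwarz inequality, these parts contribute $\ls\Sigma_I^{1/2}$.

{\it The part where $\M_n(y)>C_4\bar\kappa_n(y)$.} We subdivide it according to the power of two $\kappa\gs r_I$ for which $\kappa\le\bar\kappa_n(y)<2\kappa$. The integrand is then at most $1/\kappa$. Let $n_1\le n$ be the first level, not less than $n_0$, at which $\M_{n_1}(y)>C_4\kappa$. For a cell $J_1$ of level $n_1$, let $G(J_1,\kappa)$ be the set of $y\in J_1$ that occur in this way. For fixed $\kappa$ these sets are disjoint. The key point is the following assertion.

\smallskip
{\it For each $n\ge n_1$, the points $y\in G(J_1,\kappa)$ with $\bar\kappa_n(y)<2\kappa$ lie in a bounded number of cells of level $n$.}
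\smallskip

Indeed, let $y_1=\pi_{n_1+1}(J_1)$. By Lemma \ref{gate}(b), one of the two gates $\o'\in S_{n_1+1}$ of $y_1$ satisfies $M/|y-\o'|^2\gs C_4\kappa$, where $M=t_{\o'}^2\kappa_{n_1,y_1}(\o')$. Fix this gate and put $\tau=(M/\kappa)^{1/2}$. Then $|y-\o'|\ls\tau C_4^{-1/2}$. If $\o\in S_n$ and $d_\o(y,\infty)\ge2\eta_1$, then $|y-\o|\ls t_\o$, and so
$$2\kappa>\kappa_{n,y}(\o)\gs\frac M{(t_\o+|y-\o'|)^2}.$$
For large $C_4$ this gives $t_\o\gs\tau$.

Now let $y,y'$ be two of our points with $|y-y'|\le c\tau$, where $c$ is a small constant. For each $\o\in S_n$, either $t_\o\gs\tau$, or both points are within $d_\o$-distance $2\eta_1$ of $\infty$. In both cases $d_\o(y,y')\le4\eta_1\le\eta_0$. Since all our points lie within $O(\tau)$ of $\o'$, they are covered by a bounded number of $d_n$-balls of radius $\eta_0$. The assertion follows.

Summing a geometric series in $n$, we bound the second parts by a constant times
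$$\sum_{J_1,\kappa}\big(2^{-n(J_1)}\nu(G(J_1,\kappa))/\kappa\big)^{1/2}.$$
A bounded number of cells $J_1$ have level $n_0$, and they contribute $\ls(2^{n_0}r_I)^{-1/2}$. The other cells $J_1$ are relevant, and on $G(J_1,\kappa)$ we have $\M_{n_0}\le\M_{n_1-1}\le C_4\kappa$. Hence $b_{IJ_1}\ls\kappa$. By the Cauchy--Schwarz inequality, the square of their contribution is at most
$$\Big(\sum_{J_1}\sum_{\kappa\gs b_{IJ_1}}\frac{2^{-n(J_1)}}{a_{IJ_1}^{1/4}\kappa^{3/4}}\Big)\Big(\sum_{J_1,\kappa}\nu(G(J_1,\kappa))\Big(\frac{a_{IJ_1}}\kappa\Big)^{1/4}\Big).$$
The first factor is $\ls\Sigma_I$, because $a_{IJ_1}\le b_{IJ_1}$. The second is $\ls\int\sum_{\kappa\gs\M_{n_0}(y)}(\M_{n_0}(y)/\kappa)^{1/4}d\nu\ls1$. This proves (\ref{one}).

\medskip
By (\ref{red}) and (\ref{one}), $\|I\|_{\mu,\mu}\ls2^{-n(I)}+r_I\Sigma_I$. Summing over $I$ and using Lemma \ref{wts}, we obtain
$$\sum_I\|I\|_{\mu,\mu}\ls\sum_I2^{-n(I)}+\sum_J2^{-n(J)}\ls\sum_n2^{-n}|\E_{n+1}|\ls1.$$
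This proves (\ref{goal}) and completes the proof of Theorem \ref{main}. \bl

\section{\bf Higher operator derivatives}

By Theorem \ref{main}, condition (ii) of Theorem \ref{diff} says that $f\in C^m$ and
\begin{equation}\label{tr}
\|g(\cdot+h)-g\|_m\to0\quad\text{as }h\to0
\end{equation}
for every $g=\chi f$. The passage between (\ref{tr}) and differentiability is routine; compare \cite{KS,AP} for $m=1$. We include it for completeness.

\medskip
{\bf Proof of Theorem \ref{diff}.} For $g\in C_c^\infty$, formula (\ref{der}) holds by \cite{Pe3}, and the Fourier representation of $g$ shows that the derivative is norm continuous in $A$. Approximating $A$ by operators with finite spectrum and using the factorization theorem of \S2, we get
$$\Big\|\frac{d^m}{dt^m}g(A+tK)\Big\|\le m!\,\|g\|_m\|K\|^m.$$
If (\ref{tr}) holds, the mollifications of $g$ converge to $g$ uniformly and in $\|\cdot\|_m$. So $t\mapsto g(A+tK)$ is of class $C^m$. Taking $\chi=1$ on a large interval, we obtain (i).

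Conversely, suppose that (i) holds for $f$. Then it holds for $g=\chi f$. Apply it to the direct sum of a dense sequence of pairs of Hermitian matrices with $\|A\|\le L$ and $\|K\|\le2$. It follows that the expressions
\begin{equation}\label{fd}
t^{-m}\sum_{i=0}^m(-1)^{m-i}\binom mi g(A+itK)
\end{equation}
converge as $t\to0$, uniformly over all such pairs. The scalar case gives $g\in C^m$. For matrices the limit is then given by (\ref{der}), see \cite{DK}.

For each fixed $t$, (\ref{fd}) is uniformly continuous under the shift $A\mapsto A+hI$. Hence so is the limit. Now let $A$ be the direct sum of $m+1$ copies of $\sum xP_x$. Let $K$ be the block tridiagonal Hermitian matrix with zero diagonal and with $T_1,\dots,T_m$ above the diagonal. The upper right block of (\ref{der}) is $m!$ times the operator (\ref{moi}) with $\Phi=\dg^mg$. This proves the remark on best constants made in \S1. It also shows that the multiplier norm of $\dg^m(g(\cdot+h)-g)$ on any bounded interval tends to 0. Since $g$ has compact support, Lemma \ref{real}(a) gives (\ref{tr}). \bl

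\end{document}
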